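# Perfect selectivity in Bose-enhanced chemistry: Phase control of the dissociation of molecular Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

We consider a condensate of $N$ triatomic molecules, dissociated by one Raman field into two degenerate channels with unequal couplings. No modulation of this field can change the branching ratio of a single molecule, and a constant field is known to amplify it only as $N^\alpha$ with $\alpha<1$. We prove that stepping the laser phase can send $N-1$ molecules into either channel, including the weaker one, with no by-product at all. For the dissociation of all $N$ molecules we find the exact minimum error, which is exponentially small in $N$. Both results are attained in polynomial time. A slow chirp already gives $\alpha=1$ for any ratio of the unequal couplings.

PACS numbers: 03.75.-b, 32.80.Qk, 02.30.Yy

Chemistry with quantum degenerate gases has become an experimental subject. Atomic condensates have been converted into molecular ones [1], and Bose enhancement of the reaction has been observed [2]. When several rearrangement channels are open, this enhancement also acts on the branching ratio, the quantity which coherent control sets out to manipulate [3].

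Moore and Vardi [4] studied the dissociation of an $ABC$ condensate into $AB+C$ and $A+BC$, with coupling frequencies $\Omega_1<\Omega_2$. From a linearized estimate and numerical solutions they found that the ratio $S$ of the channel populations grows as $N^\alpha$, with $\alpha=1-\Omega_1/\Omega_2$. Mok *et al.* [5] later derived a power law of the same form, with its exact prefactor, for competing superradiant decays. The stronger channel wins in both cases, but slowly if the couplings are close. For $\Omega_2/\Omega_1=1.25$, a million molecules give $S\approx13$ [4].

Higher selectivity has been obtained by addressing the channels separately. A trap can put them on opposite sides of a gain threshold [6], a cavity can enhance only one of them [7], and a sweep can exploit a difference between their energies [8]. Control by a common field has been analyzed for the Tavis-Cummings model with identical couplings [9,10]. Its symmetric sector corresponds to a single reaction channel [8], so that no question of branching arises.

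In this Letter we show that channel-resolving controls are unnecessary. Keeping the modes, couplings and initial state of Ref. [4], we vary only the phase of the Raman field and determine exactly which states can be produced. The power law is replaced by perfect selectivity if one molecule is left intact, and by an optimal exponential law if none is. We then bound the time required, and describe a simple pulse whose selectivity is linear in $N$. Condensate depletion is treated exactly throughout.

We use the five-mode model of Ref. [4], with $\hbar=1$. Let $\hat\Phi$ annihilate an $ABC$ molecule, and let $K_1=\hat\Psi^\dagger_{AB}\hat\Psi^\dagger_C$ and $K_2=\hat\Psi^\dagger_A\hat\Psi^\dagger_{BC}$ create product pairs. It costs little to allow $M\ge2$ channels, each with its own two modes and with distinct couplings $\Omega_j>0$. The Hamiltonian is

$$H(t)=\Delta(t)\,\hat m+f(t)X+f^*(t)X^\dagger,\qquad X=\hat\Phi\sum_j\Omega_jK_j. \tag{1}$$

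Here $\hat n_j$ counts the pairs in channel $j$, $\hat m=\sum_j\hat n_j$, and $\hat n_0=N-\hat m$ counts the intact molecules. The detuning $\Delta$ and the envelope $f$ are common to all channels. The case $\Delta=0$, $f=1$ is that of Ref. [4].

The initial state $|v\rangle$ contains $N$ molecules and no products. It evolves within the span of the Fock states $|n_1,\dots,n_M\rangle$, on which $K_j$ raises $n_j$ by one with amplitude $n_j+1$. We denote by $V_m$ the subspace with $m$ pairs, and say that an operator has degree $d$ if it raises $m$ by $d$. The sums $E_p=\sum_j\Omega_j^pK_j$ and $Z_p=\sum_j\Omega_j^p(2\hat n_j+1)$ obey

$$[E_p^\dagger,E_q]=Z_{p+q},\qquad [Z_p,E_q]=2E_{p+q}. \tag{2}$$

We abbreviate $E=E_1$, $Z=Z_2$ and $J=EE^\dagger$. On $V_m$ the operator $X$ acts as $\sqrt{N-m}\,E$.

For $N=1$ the molecule is coupled to one fixed superposition of products. The orthogonal superpositions are dark [11], and the branching ratio is $\Omega_2^2/\Omega_1^2$ whatever the field. For general $N$, any vector of $V_N$ annihilated by $E^\dagger$ is dark. The evolution is therefore confined to

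$$\mathcal B=V_0\oplus V_1\oplus\dots\oplus V_{N-1}\oplus EV_{N-1}. \tag{3}$$

This turns out to be the only restriction. By a *pulse* we mean resonant evolution under $H_\varphi=e^{-i\varphi}X+e^{i\varphi}X^\dagger$, at constant intensity and phase.

*For every $N$, each normalized state in $\mathcal B$ is produced exactly from $|v\rangle$, up to an overall phase, by a finite sequence of pulses.*

To prove this, note that pulses can be inverted, since $H_{\varphi+\pi}=-H_\varphi$. Factors $e^{i\theta\hat m}$ may also be inserted freely, because moving them to the right only shifts the pulse phases and they leave $|v\rangle$ unchanged. Let $\mathfrak g$ be the complex Lie algebra generated by $X$, $X^\dagger$, $\hat m$ and $1$. It is closed under adjoints and is spanned by elements of definite degree. When generators can be applied with either sign, finite products of their exponentials exhaust the connected Lie group of the algebra they generate [12]. Hence the whole group belonging to the anti-Hermitian part of $\mathfrak g$ is available.

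We first find an element of rank one in $\mathfrak g$. Such elements are classically known to force a Lie algebra to be large [13], but a direct argument will suffice. Define the commuting operators $x_j=\hat\Phi K_j$ and $X_p=\sum_j\Omega_j^px_j$. From Eq. (2),

$$\Gamma\equiv[X^\dagger,X]=\hat n_0Z-J,\qquad X'\equiv\tfrac12[\Gamma,X]=\hat n_0X_3-XZ. \tag{4}$$

A homogeneous polynomial $P(x)$ of degree $d$ satisfies $[\hat n_0,P]=-dP$ and $[Z,P]=2\sum_j\Omega_j^2x_j\partial_jP$, so that

$$[P,X']=d\,X_3P+2X\sum_j\Omega_j^2x_j\partial_jP. \tag{5}$$

Starting from $P_1=X$, the recursion $P_{d+1}=[P_d,X']$ gives polynomials in $\mathfrak g$, the next being $P_2=3XX_3$. No coefficient in Eq. (5) is negative, so nothing cancels. Thus $|u\rangle=P_N|v\rangle$ is a nonzero vector of $V_N$. Since $P_N$ annihilates every $V_m$ with $m>0$, we have $P_N=|u\rangle\langle v|$.

Now let $U=\mathfrak g|v\rangle$. For any $Y\in\mathfrak g$,

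$$\begin{aligned}[Y,P_N]|v\rangle&=Y|u\rangle-\langle v|Y|v\rangle\,|u\rangle,\\ [Y,P_N^\dagger]|u\rangle&=\langle u|u\rangle\,Y|v\rangle-\langle u|Y|u\rangle\,|v\rangle.\end{aligned} \tag{6}$$

Because $|u\rangle\in U$ and $|v\rangle\in\mathfrak g|u\rangle$, these identities give $U=\mathfrak g|u\rangle$. The operators $X^\dagger$ and $\hat m$ annihilate $|v\rangle$, so they preserve $U$; for example, $X^\dagger Y|v\rangle=[X^\dagger,Y]|v\rangle$. The operator $X$ annihilates $|u\rangle$, so it preserves $U$ as well.

It follows that $U$ is the sum of the spaces $U_m=U\cap V_m$, and that $Z=[E^\dagger,E]$ preserves $U_m$ for $m\le N-1$. By Eq. (2), all of $E_1,E_3,E_5,\dots$ then map $U_m$ into $U_{m+1}$ for $m\le N-2$. The $\Omega_j^2$ are distinct, so a Vandermonde inversion gives the same property for each $K_j$. Therefore $U_m=V_m$ for $m\le N-1$, and one more application of $X$ gives $U=\mathcal B$.

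Every $|w\rangle\in\mathcal B$ orthogonal to $|v\rangle$ thus equals $Y|v\rangle$, where $Y\in\mathfrak g$ contains only positive degrees. It also equals $(Y-Y^\dagger)|v\rangle$. The available group consequently moves $|v\rangle$ in every direction, and reaches all states within some angle $\vartheta>0$ of it. If $g|v\rangle$ is reachable and $|\psi\rangle$ is within $\vartheta$ of it, then $g^{-1}|\psi\rangle$ is reachable, and so is $|\psi\rangle$. At most $\lceil\pi/2\vartheta\rceil$ such steps lead to any target, which completes the proof.

In particular, the state with $N-1$ pairs in any chosen channel and one intact molecule is reachable. *For $N\ge2$ the selectivity can therefore be made perfect, at a yield of $1-1/N$, even in favor of the weakest channel.*

The molecule number need not be known in advance. Let $\mathfrak g$ act on all sectors with at most $N$ molecules. The operator $P_N$ lies in the ideal of elements which vanish on the smaller sectors. By the first of Eqs. (6), this ideal applied to $|v\rangle$ already gives all of $\mathcal B$. Its group can thus steer sector $N$ arbitrarily while leaving the others untouched. By induction, one sequence gives perfect selectivity for all $N$ up to any prescribed maximum.

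Dissociating the last molecule has a price, which we can evaluate exactly. Take two channels, let channel 2 be the desired one, and set $\rho=\Omega_2/\Omega_1$, which may be larger or smaller than one. For $|D\rangle=\sum_kc_k|k,N-k\rangle$, the condition $E^\dagger|D\rangle=0$ reads $\Omega_1(k+1)c_{k+1}=-\Omega_2(N-k)c_k$. There is a single dark state, with $c_k\propto(-\rho)^k\binom Nk$. The largest attainable probability of $|0,N\rangle$ is the squared norm of its projection on $\mathcal B$. The minimum error is therefore

$$\epsilon_N=\left[\sum_{k=0}^N\binom Nk^2\rho^{2k}\right]^{-1}. \tag{7}$$

No choice of $\Delta(t)$ and $f(t)$ does better, and phase steps alone attain this value. The binomial theorem and the Cauchy-Schwarz inequality give

$$(1+\rho)^{-2N}\le\epsilon_N\le(N+1)(1+\rho)^{-2N}. \tag{8}$$

Any fully dissociated reachable state has $\langle n_1\rangle\ge\epsilon_N$, while the projection of $|0,N\rangle$, once normalized, has $\langle n_1\rangle\le N\epsilon_N$. The best selectivity $S=\langle n_2\rangle/\langle n_1\rangle$ at unit yield thus obeys

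$$\frac1{\epsilon_N}-1\le S_{\max}\le\frac N{\epsilon_N}-1. \tag{9}$$

For $N=1$ this is the single-particle ratio $\rho^2$. For large $N$ it grows as $(1+\rho)^{2N}$, up to polynomial factors. At $\rho=1.25$, *ten* molecules already allow $S>10^6$.

The exponent is the same for $M$ channels, with $\rho=\Omega_j/\Omega_*$, where $j$ is the desired channel and $\Omega_*$ is the largest competing coupling. The dark state of these two channels gives the lower bound in Eq. (8). For the upper bound, the target $K_j^N|{\rm vac}\rangle/N!$ differs by a vector of $\mathcal B$ from $[K_j-E/(\Omega_j+\Omega_*)]^N|{\rm vac}\rangle/N!$. Every Fock amplitude of the latter has modulus at most $(1+\rho)^{-N}$. Hence Eq. (8) holds with $N+1$ replaced by $\binom{N+M-1}{N}$.

So far nothing prevents the required time from growing exponentially with $N$. We now exclude this possibility.

*For two channels and all sufficiently large $N$, each state in $\mathcal B$ is produced exactly by at most $cN^\gamma$ pulses, of total duration at most $cN^\gamma$.*

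Here $c$ depends on the couplings and $\gamma$ is a numerical constant. We write $a\lesssim b$ for $a\le cN^\gamma b$, with constants of this kind that may change from line to line. Operators are restricted to $\mathcal B$ and measured in the Hilbert-Schmidt norm. Since $\dim\mathcal B\lesssim1$, the choice of norm does not affect such estimates. We set $\sigma=\Omega_1^2+\Omega_2^2$ and $\tau=\Omega_1^2\Omega_2^2$, and introduce

$$X''\equiv[\Gamma,X']=\hat n_0(2\hat n_0X_5-3X_3Z-XZ_4)+X(2Z^2+[J,Z]). \tag{10}$$

The main step is to show that any operator $Y$ of degree $d$, with $1\le d\le N-1$, satisfies

$$\|Y\|\lesssim\eta\equiv\max_{W\in\{X,X',X''\}}\|[W,Y]\|. \tag{11}$$

Call a quantity *small* if its norm is $\lesssim\eta$. The commutator of $Y$ with any polynomial in $X,X',X''$ is small, provided the polynomial has bounded degree and coefficients $\lesssim1$. We denote the set of these polynomials by $\mathcal A$.

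Two facts will be used repeatedly. First, for $\psi\in V_m$ with $m<N$, the relation $[K_j^\dagger,K_j]=2\hat n_j+1$ gives

$$\Big\|\sum_ja_jx_j\psi\Big\|^2\ge\sum_j|a_j|^2\langle\psi|2\hat n_j+1|\psi\rangle. \tag{12}$$

Second, if $Y$ is small on $V_{m-1}$ and $m<N$, then it is small on $V_m$. Indeed, a unit vector of $V_m$ can be written as $x_1\phi_1+x_2\phi_2$ with $\|\phi_j\|\le1$. The $x_j$ are linear combinations of $X$ and $X_3$, and on $V_{m-1}$ we have $X_3=(X'+XZ)/(N-m)$. The vector is thus $X\psi_1+X'\psi_2$ with $\psi_j\in V_{m-1}$ and $\|\psi_j\|\lesssim1$, and $Y$ can be commuted past $X$ and $X'$. We apply this second fact at most four times in succession.

Suppose that $d\le N-4$. By Eq. (5) and the Jacobi identity, $\mathcal A$ contains $XX_3$ and

$$\tfrac13[X,X'']=[\Gamma,XX_3]=2\hat n_0(X_3^2+XX_5)-3XX_3Z-X^2Z_4-2XX_5. \tag{13}$$

For two channels $X_5=\sigma X_3-\tau X$ and $Z_4=\sigma Z-2\tau(\hat m+1)$. Substituting these and $XZ=\hat n_0X_3-X'$, and moving $\hat m$ to the right, we obtain

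$$\tfrac13[X,X'']=(3X_3+\sigma X)X'+q\,\hat m+q',\qquad q=X_3^2-\sigma XX_3+4\tau X^2, \tag{14}$$

where $q'$ is a quadratic form in $x$ with coefficients $O(N)$. Multiplying a linear or quadratic form in $x$ by $X^2$ gives a polynomial in $X$ and $XX_3$. Hence both $Q=X^2q$ and $Q\hat m$ belong to $\mathcal A$, and

$$d\,QY=[Q\hat m,Y]-[Q,Y]\hat m \tag{15}$$

is small. Now $Q$ is a product of four nonzero linear forms which do not depend on $N$. By Eq. (12), $Y$ is small on every $V_m$ with $m+d\le N-4$. The second fact covers the four remaining values of $m$ on which $Y$ can be nonzero.

Suppose instead that $d\ge N-3$. Then $Y$ vanishes on $V_m$ for $m>3$, and it suffices to show that $Y|v\rangle$ is small. We have $\Gamma|v\rangle=N\sigma|v\rangle$, and the two eigenvalues of $\Gamma-N\sigma$ on $V_1$ are $\lambda_j=2N\Omega_j^2+O(1)$. By the Cayley-Hamilton theorem, the element

$$W=2X''-2(\lambda_1+\lambda_2)X'+\lambda_1\lambda_2X$$

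of $\mathcal A$ annihilates $|v\rangle$. Therefore $WY|v\rangle$ is small. On $V_d$, Eqs. (4) and (10) give

$$W=X\big\{(2Z+\lambda_1)(2Z+\lambda_2)+2[J,Z]\big\}+O(N^2), \tag{16}$$

with the remainder measured in operator norm. The commutator $[J,Z]$ is anti-Hermitian, so the operator in braces multiplies the length of any vector by at least $\lambda_1\lambda_2$. By Eq. (12), $X$ supplies a further factor of order $\sqrt N$ or more. The first term is thus bounded below by a constant times $N^{5/2}$, and dominates for large $N$. Hence $Y|v\rangle$ is small, and Eq. (11) is proved.

To turn Eq. (11) into a time bound we average over random pulses, an approach to control times proposed in Ref. [14]. The operators on $\mathcal B$ form a Hilbert space of dimension $L=(\dim\mathcal B)^2$, on which ${\rm ad}_W=[W,\cdot\,]$ acts. Let $g$ be a sequence of $\nu$ pulses of duration $t_0$, with independent uniformly distributed phases. Let $\mathcal F$ be the average of the rank-one projector onto $gXg^{-1}$. It preserves degrees, because the distribution is invariant under a common shift of all phases.

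With $\mathcal R_\varphi=[{\rm ad}_{H_\varphi},\cdot\,]$ and $\mathcal R_{\varphi+\pi}=-\mathcal R_\varphi$, we have $\mathcal F=\mathcal T^\nu\mathcal F_0$. Here $\mathcal F_0$ projects onto $X$, and $\mathcal T$ is the phase average of $\cos(t_0\mathcal R_\varphi)$. Take $1/t_0\lesssim1$ to be the operator norm of $\mathcal R_\varphi$. Then $0\le\mathcal T\le1$, and the inequality $1-\cos y\ge y^2/3$ for $|y|\le1$ gives

$$\|[{\rm ad}_X,\mathcal F]\|^2+\|[{\rm ad}_{X^\dagger},\mathcal F]\|^2\le\frac3{t_0^2}\langle\mathcal F_0,\mathcal T^{2\nu}(1-\mathcal T)\mathcal F_0\rangle\le\frac3{2\nu t_0^2}. \tag{17}$$

So $\mathcal F$ commutes with ${\rm ad}_W$ up to an error $\lesssim\delta\equiv\nu^{-1/2}$, for any fixed nested commutator $W$ of $X$ and $X^\dagger$. Moreover, $\mathcal T$ is positive and fixes the identity, so $\langle\mathcal F_0,\mathcal F\rangle\ge1/L$. Thus $\mathcal F$ has an eigenvalue of at least $1/L$ in degree one.

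Let $\mathcal FY=\mu Y$, with $Y$ of degree $1\le d<N$. By Eq. (11), some commutator $Y^+=[W,Y]$ of degree $d+1$ obeys $\|Y\|\lesssim\|Y^+\|$. It follows that $\|(\mathcal F-\mu)Y^+\|\lesssim\delta\|Y^+\|$, so $\mathcal F$ has an eigenvalue in degree $d+1$ at distance $\lesssim\delta$ from $\mu$. These errors *add* over at most $N$ steps. Every eigenvalue in positive degree is therefore at distance $\lesssim\delta$ from one in degree $N$.

The operators of degree $N$ are $E|\phi\rangle\langle v|$, with $\phi\in V_{N-1}$. By Eq. (12), this parametrization has condition number $\lesssim1$. Up to additive constants, ${\rm ad}_\Gamma$ and ${\rm ad}_{[X^\dagger,X']}$ act on $\phi$ as $-G$ and $ZG$, where $G=E^\dagger E\ge\sigma$. The matrix representing $\mathcal F$ thus commutes with $G$ and with $Z$, up to errors $\lesssim\delta$. In the Fock basis $Z$ is diagonal, with level spacing $2|\Omega_1^2-\Omega_2^2|$, so this matrix is nearly diagonal. The matrix $G$ couples neighboring Fock states with amplitudes of at least $\Omega_1\Omega_2$, so the diagonal entries are nearly equal.

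All eigenvalues of $\mathcal F$ in positive degree consequently agree to within an error $\lesssim\delta$, and one of them is at least $1/L$. We can therefore choose $\nu\lesssim1$ such that $\mathcal F\ge1/(2L)$ on all positive degrees.

Apply this bound to $|w\rangle\langle v|$, for a unit vector $w\in\mathcal B$ orthogonal to $v$. Let $h=gH_\varphi g^{-1}$, with $\varphi$ also random. The mean of $|\langle w|h|v\rangle|^2$ is at least $\|X\|^2/(2L)$. The mean of $\langle w|h|v\rangle^2$ vanishes, since it contains only harmonics of one sign in a common phase shift. Let $\xi_h$ be the component of $-ih|v\rangle$ orthogonal to $v$. We conclude that for every $w$ there is an $h$ with $|{\rm Re}\langle w|\xi_h\rangle|\gtrsim1$.

The vectors $\xi_h$ form a compact set in a real space of dimension $R=2\dim\mathcal B-2$. Choose $R$ of them, belonging to $h_1,\dots,h_R$, that span the largest volume. By Cramer's rule, every $\xi_h$ is a combination of these with coefficients of modulus at most one. Their matrix therefore has smallest singular value $\gtrsim1$.

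This matrix is the derivative at $s=0$ of the state $\prod_ie^{-is_ih_i}|v\rangle$, normalized to unit overlap with $|v\rangle$. The second derivatives are $\lesssim1$ on a ball of radius $\gtrsim1$. By the inverse function theorem, every state within an angle $\vartheta\gtrsim1$ of $|v\rangle$ is then produced exactly, with $|s_i|\le t_0$. Each factor $e^{-is_ih_i}$ consists of $2\nu+1$ pulses. Composing $\lceil\pi/2\vartheta\rceil$ such sequences, as before, proves the time bound.

A much simpler pulse already improves on the exponent of Ref. [4]. Let $r=\Omega_1/\Omega_2<1$. We slowly turn on the field to $f=-1$ at some $\Delta>0$, slowly sweep the detuning to a negative value $-\Delta_f$, and switch the field off suddenly. The ground state is nondegenerate along this path, by the Perron-Frobenius theorem. In the adiabatic limit [15], the final state is thus the ground state of $H=-\Delta_f\hat m-X-X^\dagger$.

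We claim that its positive amplitudes $c(k,l)=\langle k,l|\psi\rangle$ satisfy

$$b_c(k,l)\equiv r\,c(k-1,l+1)-c(k,l)\ge0\qquad(k\ge1). \tag{18}$$

Using $r\Omega_2=\Omega_1$, direct substitution gives

$$\begin{aligned}b_{Ec}(k,l)&=\Omega_1(k-1)\,b_c(k-1,l)+\Omega_2l\,b_c(k,l-1),\\ b_{E^\dagger c}(k,l)&=\Omega_1k\,b_c(k+1,l)+\Omega_2(l+1)\,b_c(k,l+1)\\&\quad+\Omega_1\big[c(k-1,l+2)-c(k+1,l)\big].\end{aligned} \tag{19}$$

If $c\ge0$ obeys Eq. (18), every term on the right is nonnegative. The set of such $c$ is therefore preserved by $X$ and $X^\dagger$, and hence by $\Lambda-H$ for a large constant $\Lambda$. It contains $|v\rangle$, and the normalized vectors $(\Lambda-H)^p|v\rangle$ converge to the ground state as $p\to\infty$. This proves the claim.

At fixed $m$, each additional by-product pair thus lowers the probability by at least the factor $r^2$. Summing over states gives $\langle n_1\rangle\le r^2(\langle n_1\rangle+1)$. To bound the yield, note that the ground-state energy is at most $-\Delta_fN$, so that

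$$\Delta_f\langle n_0\rangle\le2|\langle X\rangle|\le2(\Omega_1+\Omega_2)N\langle n_0\rangle^{1/2}.$$

Altogether,

$$\langle n_1\rangle\le\frac{\Omega_1^2}{\Omega_2^2-\Omega_1^2},\qquad\langle n_0\rangle\le\frac{4(\Omega_1+\Omega_2)^2N^2}{\Delta_f^2}. \tag{20}$$

The by-product number is bounded independently of $N$. For large $\Delta_f$ the yield tends to one, and the bound on the selectivity becomes $S\ge(\rho^2-1)N-1$. For $N=10^6$ and $\rho=1.25$, $1.5$ and $2$, this guarantees $S>5\times10^5$, $1.2\times10^6$ and $2.9\times10^6$. The values extrapolated in Ref. [4] are about $13$, $100$ and $1200$.

These results concern the lossless model with one mode per species and degenerate channels. Product motion and collisional shifts are not included, although any shift depending only on $\hat m$ leaves the lower bound (7) on the error intact. The gain in selectivity is paid for with longer pulses. We have not evaluated $\gamma$, and the polynomial bound establishes the existence of a sequence rather than a practical design. It is proved for two channels and known $N$. Equation (20) holds in the adiabatic limit, and we have not bounded the sweep time. Unequal couplings are essential, since for $\Omega_1=\Omega_2$ symmetry enforces $S=1$.

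In summary, a laser phase which has no influence on the branching of one molecule gives complete control over the branching of a condensate, apart from the dark states. Any channel can be selected without by-product at a yield of $1-1/N$. At unit yield the two-channel error is given exactly by Eq. (7) and falls exponentially with $N$. It remains to find the shortest sequences that reach this limit, and to determine how much of it survives in the presence of losses.

---

[1] Z. Zhang, L. Chen, K.-X. Yao, and C. Chin, Nature **592**, 708 (2021).

[2] Z. Zhang, S. Nagata, K.-X. Yao, and C. Chin, Nat. Phys. **19**, 1466 (2023).

[3] M. Shapiro and P. Brumer, Adv. At. Mol. Opt. Phys. **42**, 287 (2000).

[4] M. G. Moore and A. Vardi, Phys. Rev. Lett. **88**, 160402 (2002).

[5] W.-K. Mok, S. J. Masson, D. M. Stamper-Kurn, T. Zelevinsky, and A. Asenjo-Garcia, arXiv:2407.04129.

[6] I. Tikhonenkov and A. Vardi, arXiv:0711.0861.

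[7] D. Wellnitz, S. Schütz, S. Whitlock, J. Schachenmayer, and G. Pupillo, Phys. Rev. Lett. **125**, 193201 (2020).

[8] R. K. Malla, V. Y. Chernyak, C. Sun, and N. A. Sinitsyn, Phys. Rev. Lett. **129**, 033201 (2022).

[9] M. Keyl, R. Zeier, and T. Schulte-Herbrüggen, New J. Phys. **16**, 065010 (2014).

[10] P. Deliyannis and I. Marvian, arXiv:2606.12906.

[11] J. R. Morris and B. W. Shore, Phys. Rev. A **27**, 906 (1983).

[12] V. Jurdjevic and H. J. Sussmann, J. Differ. Equations **12**, 313 (1972).

[13] V. Guillemin, D. Quillen, and S. Sternberg, J. Anal. Math. **18**, 107 (1967).

[14] L. Banchi, D. Burgarth, and M. J. Kastoryano, Phys. Rev. X **7**, 041015 (2017).

[15] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
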